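\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
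\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\pdim}{\operatorname{proj.dim}}

\begin{document}

\title[Conic ideals of Hibi rings via shortest walks]{Conic divisorial ideals of Hibi rings via shortest walks and an application to non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short and elementary proofs of two theorems of Higashitani and Nakajima.
The first describes the conic divisorial ideals of a Hibi ring by the circuits of the Hasse diagram.
We prove it by writing down the point that makes an ideal conic: it is an average of distance functions on the diagram.
The second provides a non-commutative crepant resolution (= NCCR) of a Segre product of polynomial rings.
We deduce it from the first, using Koszul complexes and Hilbert's syzygy theorem.
\end{abstract}

\section{Introduction}

We begin by fixing notation for toric rings.
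Let $\sigma_1,\dots,\sigma_n\colon\RR^d\to\RR$ be the primitive integral linear forms defining the facets of a pointed $d$-dimensional rational cone $\tau^\vee\subset\RR^d$, and put $\sigma\coloneqq(\sigma_1,\dots,\sigma_n)$.
The toric ring $R\coloneqq\kk[\tau^\vee\cap\ZZ^d]$ is a normal domain, and it is Cohen--Macaulay (= CM) by Hochster's theorem \cite{Hoc}.
For $\bfa\in\ZZ^n$, the Laurent monomials whose exponent $\bfy\in\ZZ^d$ satisfies $\sigma(\bfy)\ge\bfa$ span a divisorial ideal $T(\bfa)$ of $R$.

\begin{definition}[{see \cite[Section~3]{BG1}}]
The ideal $T(\bfa)$ is \emph{conic} if $\bfa=\lceil\sigma(\bfx)\rceil$ for some $\bfx\in\RR^d$, where each coordinate is rounded up.
\end{definition}

Conic ideals are maximal Cohen--Macaulay (= MCM) modules, and they are the building blocks of many non-commutative resolutions (see e.g., \cite{SpVdB}).
For the Hibi ring $\kk[P]$ of a finite poset $P$, the forms $\sigma_i$ are indexed by the edges of the Hasse diagram of $\widehat P=P\cup\{\hat0,\hat1\}$.
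The main theorem of Higashitani and Nakajima determines the conic classes from this graph.

\begin{theorem}[{\cite[Theorem~2.4]{HN}; see Theorem~\ref{thm_conic}}]\label{intro_conic}
The isomorphism classes of conic divisorial ideals of $\kk[P]$ are in bijection with the lattice points of the polytope $\calC(P)$ defined in \eqref{eq_CP}, which has one pair of inequalities for each circuit of $\widehat P$.
\end{theorem}

The substantial direction is that these inequalities are sufficient, since one has to find a single point $\bfx$ that works for all edges at once.
Matsushita observed that the proof in \cite{HN} is incomplete and gave another one \cite{Mat1}, which he has since extended to a statement about all toric rings \cite[Section~3]{Mat2}.
He identifies the conic classes with the lattice points of a half-open zonotope, shows that this set is the interior of the closed zonotope, and finds the facets by oriented matroid theory and matroid duality.

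Our proof needs none of these steps.
We turn $\bfa$ into lengths on the edges, one for each direction, so that the inequalities say that every circuit has positive length.
The average of the resulting distance functions is then the required $\bfx$, by the triangle inequality.
The two devices involved are known in other fields.
Solving difference inequalities by shortest walks is classical (see \cite[Section~8.2]{Sch}), and averaging the solutions to make the inequalities strict is used in max algebra \cite[Section~3]{SSB}.
The splitting of a cycle along a chord is taken from \cite{HN}.

Higashitani and Nakajima applied their description as follows.

\begin{theorem}[{\cite[Theorem~3.6]{HN}; see Theorem~\ref{thm_NCCR}}]\label{intro_NCCR}
Let $R$ be the Segre product of $t$ polynomial rings, each in $r\ge2$ variables.
Then a direct sum of $r^{t-1}$ conic divisorial ideals gives an NCCR of $R$.
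\end{theorem}

Their proof combines a double induction with the argument of \v{S}penko and Van den Bergh in \cite[Section~10]{SpVdB} and with Bruns's classification of the rank one MCM modules over $R$ \cite{Bru}.
Hanihara and Nakajima \cite{HaN} recently recovered and generalized the theorem, by means of Calabi--Yau algebras and tilting bundles on total spaces of vector bundles.
From \cite{SpVdB,HN} we keep the idea of restricting a resolution over a polynomial ring to a finite set of degrees.
We apply it to the powers of the $t$ ideals generated by the variables of each factor.
This bounds all the relevant projective dimensions in two steps.
The MCM property follows from Theorem~\ref{intro_conic} and the Koszul complex.
No derived categories, sheaf cohomology or classification of MCM modules are needed, and the field is arbitrary.

\medskip

Theorem~\ref{intro_conic} is proved in Section~\ref{sec_conic}, and Theorem~\ref{intro_NCCR} in Section~\ref{sec_NCCR}.

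\subsection*{Notations and Conventions}
The symbol $\kk$ denotes any field.
Vectors are compared coordinatewise, and modules over non-commutative rings are left modules.
The shift of a graded module $N$ is given by $N(-\mu)_\chi=N_{\chi-\mu}$.

\section{Conic divisorial ideals of Hibi rings via shortest walks}\label{sec_conic}

\subsection{Preliminaries on divisorial ideals and Hibi rings}

Every divisorial ideal of a toric ring is isomorphic to some $T(\bfa)$, and
\begin{equation}\label{eq_iso}
T(\bfa)\cong T(\bfa')\iff\bfa-\bfa'\in\sigma(\ZZ^d)
\end{equation}
(see \cite[Section~4.F]{BG2}).
Since $\lceil\sigma(\bfx+\bfy)\rceil=\lceil\sigma(\bfx)\rceil+\sigma(\bfy)$ for $\bfy\in\ZZ^d$, being conic depends only on the isomorphism class.

Let $P$ be a poset with $d-1$ elements.
Adding a new minimum $\hat0$ and a new maximum $\hat1$ gives the poset $\widehat P$.
Its Hasse diagram is a connected simple graph with $d+1$ vertices, whose edges we call $e_1,\dots,e_n$.
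We identify $\RR^d$ with the space of functions $\bfx\colon\widehat P\to\RR$ such that $\bfx(\hat1)=0$.
The \emph{Hibi ring} $\kk[P]$ is the toric ring defined by the forms
\[
\sigma_e(\bfx)\coloneqq\bfx(p)-\bfx(q)\qquad\text{for the edges $e=\{p,q\}$ with $p\prec q$.}
\]

An \emph{arrow} is an ordered pair $(p,q)$ of adjacent vertices. It goes \emph{up} if $p\prec q$, and \emph{down} otherwise.
A \emph{walk} is a possibly empty sequence of consecutive arrows.
A \emph{cycle} is a closed walk with at least three arrows that repeats no vertex apart from its return to the start.
A \emph{circuit} is a cycle without chords, where a chord is an edge outside the cycle joining two of its vertices.
Note that the reverse of a circuit is again a circuit.

For a cycle $C$, let $X_C^+$ and $X_C^-$ be the sets of edges along which $C$ goes up and down, respectively.
For $\bfa=(a_e)_e\in\RR^n$ we put
\[
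\bfa(C)\coloneqq\sum_{e\in X_C^+}a_e-\sum_{e\in X_C^-}a_e,
\]
and consider the condition
\begin{equation}\label{eq_circuit}
-|X_C^-|+1\le\bfa(C)\le|X_C^+|-1\qquad\text{for all circuits $C$.}
\end{equation}
Choose any spanning tree, and number the edges so that it consists of $e_1,\dots,e_d$.
For $\bfz\in\RR^{n-d}$, write $(\mathbf0,\bfz)\in\RR^n$ for the vector with entry $0$ on the tree and entry $z_i$ on $e_{d+i}$.
The polytope of \cite{HN} is
\begin{equation}\label{eq_CP}
\calC(P)\coloneqq\{\bfz\in\RR^{n-d}\mid\bfa=(\mathbf0,\bfz)\text{ satisfies \eqref{eq_circuit}}\}.
\end{equation}

\subsection{Description of the conic classes}

\begin{theorem}\label{thm_conic}
For $\bfa\in\ZZ^n$, the ideal $T(\bfa)$ of $\kk[P]$ is conic if and only if \eqref{eq_circuit} holds.
Consequently, $\bfz\mapsto T(\mathbf0,\bfz)$ is a bijection from $\calC(P)\cap\ZZ^{n-d}$ onto the set of isomorphism classes of conic divisorial ideals.
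\end{theorem}

\begin{proof}
For each edge $e=\{p,q\}$ with $p\prec q$, give its two arrows the integer \emph{lengths}
\[
\ell(p,q)\coloneqq a_e,\qquad\ell(q,p)\coloneqq1-a_e.
\]
Thus opposite arrows have total length $1$.
The length of a walk is the sum of the lengths of its arrows.
A cycle $C$ has length $\bfa(C)+|X_C^-|$, and its reverse has length $|X_C^+|-\bfa(C)$.
Hence \eqref{eq_circuit} says that \emph{every circuit has length at least $1$}.
Also, the equality $\bfa=\lceil\sigma(\bfx)\rceil$ says that
\begin{equation}\label{eq_potential}
\bfx(p)-\bfx(q)\le\ell(p,q)\quad\text{for all arrows $(p,q)$, strictly for those going down.}
\end{equation}

Suppose that \eqref{eq_potential} holds.
A circuit $C$ goes down somewhere, so summing along $C$ gives $0<\ell(C)$, that is, $\ell(C)\ge1$.
Conversely, suppose that every circuit has length at least $1$.

\medskip
\noindent({\bf Closed walks}):
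We show that every non-empty closed walk $W$ has length at least $1$, by induction on the number of arrows.
If $W$ has two arrows, then $\ell(W)=1$.
If $W$ repeats a vertex, it splits into two non-empty closed walks with fewer arrows, so $\ell(W)\ge2$.
If $W$ is a cycle with a chord, it splits into two smaller cycles $W_1,W_2$ that use the chord in opposite directions, so $\ell(W)=\ell(W_1)+\ell(W_2)-1\ge1$.
In the remaining case $W$ is a circuit.

\medskip
\noindent({\bf Averaging}):
Deleting a closed subwalk therefore never increases length.
So there is a least length $\delta(p,s)$ of a walk from $p$ to $s$, and $\delta(s,s)=0$.
For every arrow $(p,q)$ and every vertex $s$, the triangle inequality gives
\[
\delta(p,s)-\delta(q,s)\le\ell(p,q).
\]
This is strict for $s=p$, because $\ell(p,q)+\delta(q,p)$ is the length of a non-empty closed walk.
Averaging over $s$, we see that
\begin{equation}\label{eq_point}
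\bfx(p)\coloneqq\frac1{d+1}\sum_{s\in\widehat P}\bigl(\delta(p,s)-\delta(\hat1,s)\bigr)
\end{equation}
satisfies $\bfx(\hat1)=0$ and $\bfx(p)-\bfx(q)<\ell(p,q)$ for all arrows.
Hence $T(\bfa)$ is conic.

\medskip
Finally, following the spanning tree from $\hat1$, we find a unique $\bfy\in\ZZ^d$ with $\sigma_{e_i}(\bfy)=a_{e_i}$ for $i=1,\dots,d$.
By \eqref{eq_iso}, each isomorphism class thus contains exactly one ideal $T(\mathbf0,\bfz)$, and the last assertion follows.
\end{proof}

The MCM property of conic ideals is well known \cite[Section~3]{BG1}.
We recall the argument, since \eqref{eq_point} makes it explicit for Hibi rings.

\begin{corollary}\label{cor_MCM}
Every conic divisorial ideal of $R=\kk[P]$ is isomorphic to a direct summand of the $R$-module $R'\coloneqq\kk[\tau^\vee\cap\frac1{d+1}\ZZ^d]$.
In particular, it is MCM.
\end{corollary}

\begin{proof}
By \eqref{eq_point} we may write $\bfa=\lceil\sigma(\bfx)\rceil$ with $\bfx\in\frac1{d+1}\ZZ^d$.
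The $R$-module $R'$ decomposes according to the cosets of $\ZZ^d$.
The summand for $-\bfx+\ZZ^d$ has the exponents $\bfy-\bfx$ with $\bfy\in\ZZ^d$ and $\sigma(\bfy)\ge\bfa$, so it is a copy of $T(\bfa)$.
Moreover $R'$ is a CM domain and a finite extension of $R$, hence an MCM $R$-module.
\end{proof}

\begin{example}\label{ex_segre}
Let $r,t\ge2$, and let $P$ be the disjoint union of $t$ chains with $r-1$ elements each.
Then $\widehat P$ consists of $t$ paths from $\hat0$ to $\hat1$.
Call the edges of the $i$-th path $e_{i,1},\dots,e_{i,r}$, starting from $\hat0$.
Removing $e_{1,1},\dots,e_{t-1,1}$ leaves a spanning tree.
A circuit goes up one path and down another, so
\[
\calC(P)=\{\bfz\in\RR^{t-1}\mid|z_i|\le r-1\text{ and }|z_i-z_j|\le r-1\text{ for all }i,j\}.
\]
\end{example}

\section{NCCRs of Segre products of polynomial rings}\label{sec_NCCR}

\begin{definition}[see \cite{VdB,IW}]
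Let $R$ be a CM normal domain and $M\neq0$ a finitely generated reflexive $R$-module.
The algebra $\Lambda=\End_R(M)$ is an \emph{NCCR} of $R$ if it is an MCM $R$-module and $\gldim\Lambda_\fkp=\dim R_\fkp$ for every prime ideal $\fkp$ of $R$.
\end{definition}

\begin{remark}\label{rem_Gor}
If $R$ is moreover Gorenstein of finite dimension, then $\Lambda$ is an NCCR as soon as it is MCM and $\gldim\Lambda<\infty$ \cite[Lemma~2.23]{IW}.
\end{remark}

\subsection{Preliminaries on Segre products}

We assume $r,t\ge2$, as for $t=1$ the ring in question is a polynomial ring and is its own NCCR.
Let $\beta_1,\dots,\beta_{t-1}$ be the standard basis of $\ZZ^{t-1}$, and let $\beta_t\coloneqq(-1,\dots,-1)$.
We grade
\[
S\coloneqq\kk[x_{i,j}\mid1\le i\le t,\ 1\le j\le r]\qquad\text{by}\qquad\deg x_{i,j}\coloneqq\beta_i,
\]
and write $M_\chi$ for the component of $S$ of degree $\chi\in\ZZ^{t-1}$.
Then $R\coloneqq M_0$ is the Segre product of the $t$ rings $\kk[x_{i,1},\dots,x_{i,r}]$.

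Let $P$ be as in Example~\ref{ex_segre}.
The map $\sigma$ identifies $\ZZ^d$ with the integer vectors $(b_{i,j})$ for which $\sum_jb_{i,j}$ does not depend on $i$.
These are the exponents of the Laurent monomials of degree $0$ in the $x_{i,j}$.
Hence $R\cong\kk[P]$, and $\bfy\mapsto\sigma(\bfy)+(\mathbf0,\chi)$ induces an isomorphism
\begin{equation}\label{eq_MT}
T(\mathbf0,-\chi)\cong M_\chi.
\end{equation}
A Hibi ring is Gorenstein when all maximal chains of its poset have the same length \cite{Hibi}, so $R$ is Gorenstein.

Multiplication in $S$ gives
\begin{equation}\label{eq_Hom}
\Hom_R(M_\mu,M_\chi)=M_{\chi-\mu}.
\end{equation}
Indeed, as $M_\mu$ is torsion-free of rank one, a homomorphism $\varphi$ satisfies $u'\varphi(u)=u\varphi(u')$ for all $u,u'\in M_\mu$.
Choose a monomial $u\in M_\mu$ in the variables $x_{i,1}$ and a monomial $u'\in M_\mu$ in the variables $x_{i,2}$.
They are coprime, so $u$ divides $\varphi(u)$ in $S$, and $\varphi$ is multiplication by $\varphi(u)/u\in M_{\chi-\mu}$.

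Finally, put $\fkm_i\coloneqq(x_{i,1},\dots,x_{i,r})\subset S$.
The $i$-th coordinate of the degree of a monomial is its degree in the generators of $\fkm_i$ minus its degree in those of $\fkm_t$.
Thus, for $c\ge1$ and $1\le i\le t-1$, we have
\begin{align}
(S/\fkm_i^c)_\nu&=0\quad\text{if }\nu_i\ge c,\label{eq_van1}\\
(S/\fkm_t^c)_\nu&=0\quad\text{if }\nu_i\le-c.\label{eq_van2}
\end{align}

\subsection{Construction of the NCCR}

\begin{theorem}\label{thm_NCCR}
Let $\calL\coloneqq\{0,1,\dots,r-1\}^{t-1}$.
The $r^{t-1}$ modules $M_\chi$ with $\chi\in\calL$ are pairwise non-isomorphic conic divisorial ideals, and
\[
\Lambda\coloneqq\End_R\Bigl(\bigoplus_{\chi\in\calL}M_\chi\Bigr)
\]
is an NCCR of $R$.
\end{theorem}

\begin{proof}
By Example~\ref{ex_segre} we have $-\calL\subset\calC(P)$, so the first assertion follows from \eqref{eq_MT} and Theorem~\ref{thm_conic}.
By \eqref{eq_Hom}, $\Lambda$ is the matrix ring $(M_{\chi-\mu})_{\chi,\mu\in\calL}$.
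It is MCM by Lemma~\ref{lem_MCM} below and has finite global dimension by Lemma~\ref{lem_gldim} below.
Now apply Remark~\ref{rem_Gor}.
\end{proof}

\begin{lemma}\label{lem_MCM}
If $|\chi_i|\le r-1$ for all $i$, then $M_\chi$ is an MCM $R$-module.
\end{lemma}

\begin{proof}
We use induction on $\sum_i\max\{0,-\chi_i\}$.
If this sum is $0$, then $\chi\in\calL$, so $M_\chi$ is conic and Corollary~\ref{cor_MCM} applies.
Otherwise choose $i$ with $\chi_i<0$, and note that $1\le\chi_i+r\le r-1$.
By \eqref{eq_van1}, the module $S/\fkm_i$ vanishes in degree $\chi+r\beta_i$.
In this degree its Koszul resolution is therefore an exact sequence
\[
0\longrightarrow M_\chi\longrightarrow M_{\chi+\beta_i}^{\oplus\binom r1}\longrightarrow M_{\chi+2\beta_i}^{\oplus\binom r2}\longrightarrow\cdots\longrightarrow M_{\chi+r\beta_i}\longrightarrow0.
\]
All terms to the right of $M_\chi$ are MCM by induction.
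By the depth lemma, the kernel of a surjection between MCM modules is MCM.
Applying this from right to left, we conclude that $M_\chi$ is MCM.
\end{proof}

\begin{lemma}\label{lem_gldim}
The algebra $\Lambda$ has finite global dimension.
\end{lemma}

\begin{proof}
For a graded $S$-module $N$, the matrix ring $\Lambda$ acts on the space of column vectors $F(N)\coloneqq\bigoplus_{\chi\in\calL}N_\chi$, and $F$ is an exact functor.
Put $Q_\mu\coloneqq F(S(-\mu))$ for $\mu\in\ZZ^{t-1}$.
The modules $Q_\mu$ with $\mu\in\calL$ are the columns of $\Lambda$, so they are projective.
We first show that $\pdim Q_\mu\le t(r-1)$ for every $\mu$.

For $c\ge1$ and $1\le i\le t$, the ideal $\fkm_i^c$ has a graded free resolution of length at most $r-1$ whose terms are sums of modules $S(-h\beta_i)$ with $c\le h\le c+r-1$.
To see this, let $A=\kk[x_{i,1},\dots,x_{i,r}]$ with its usual grading and graded maximal ideal $\fkn$.
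The minimal free resolution of $A/\fkn^c$ has length at most $r$.
For $p\ge1$, the generators of its $p$-th term have degree at least $c$ by minimality.
They have degree at most $c-1+p$, because the Koszul complex exhibits $\Tor_p^A(A/\fkn^c,\kk)$ as a subquotient of $A/\fkn^c\otimes_\kk\bigwedge^pA_1$.
Now drop the $0$-th term and tensor with $S$ over $A$.

If $F$ kills $(S/\fkm_i^c)(-\mu)$, then $Q_\mu=F(\fkm_i^c(-\mu))$, and applying $F$ to the shifted resolution gives
\begin{equation}\label{eq_pd}
\pdim Q_\mu\le r-1+\max_{c\le h\le c+r-1}\pdim Q_{\mu+h\beta_i}.
\end{equation}

\medskip
\noindent({\bf The case where all $\mu_i\le r-1$}):
We show by induction that $\pdim Q_\mu\le s(r-1)$, where $s$ is the number of negative coordinates of $\mu$.
If $s=0$, then $\mu\in\calL$.
Otherwise choose $i$ with $\mu_i<0$, and put $c=-\mu_i$.
Every $\chi\in\calL$ has $\chi_i-\mu_i\ge c$, so \eqref{eq_pd} holds by \eqref{eq_van1}.
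Each $\mu+h\beta_i$ occurring there has its $i$-th coordinate in $[0,r-1]$ and its other coordinates unchanged.
This completes the induction, and in particular $\pdim Q_\mu\le(t-1)(r-1)$.

\medskip
\noindent({\bf The case where some $\mu_i\ge r$}):
Let $\mu_j$ be the largest coordinate, and put $c=\mu_j-(r-1)$.
Every $\chi\in\calL$ has $\chi_j-\mu_j\le-c$, so \eqref{eq_pd} holds for $i=t$ by \eqref{eq_van2}.
For $h\ge c$, all coordinates of $\mu+h\beta_t$ are at most $r-1$.
The previous case now gives $\pdim Q_\mu\le t(r-1)$.

\medskip
The ring $\Lambda$ is finite over $R$, hence noetherian.
So any finitely generated $\Lambda$-module $X$ is the cokernel of a map between finite sums of columns of $\Lambda$.
For $\mu,\nu\in\calL$, a map $Q_\mu\to Q_\nu$ is multiplication by an element of $M_{\mu-\nu}$, and thus comes from a graded map $S(-\mu)\to S(-\nu)$.
Since $F$ is exact, it follows that $X\cong F(N)$ for a finitely generated graded $S$-module $N$.

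Resolve $N$ by graded free modules of finite rank.
By Hilbert's syzygy theorem, the $(tr)$-th syzygy is projective.
Taking the degree zero part of a splitting shows that it is a graded direct summand of a graded free module.
Applying $F$, we obtain a resolution of $X$ of length at most $tr$ whose terms are direct summands of finite sums of modules $Q_\mu$.
Therefore $\pdim X\le tr+t(r-1)$, and this bounds $\gldim\Lambda$.
\end{proof}

\begin{thebibliography}{SpVdB}

\bibitem[Bru]{Bru} W. Bruns, \emph{Conic divisor classes over a normal monoid algebra}, in: Commutative algebra and algebraic geometry, Contemp. Math. \textbf{390}, Amer. Math. Soc., 2005, 63--71.

\bibitem[BG1]{BG1} W. Bruns and J. Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BG2]{BG2} W. Bruns and J. Gubeladze, \emph{Polytopes, rings, and K-theory}, Springer Monographs in Mathematics, Springer, 2009.

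\bibitem[HaN]{HaN} N. Hanihara and Y. Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[Hibi]{Hibi} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, in: Commutative algebra and combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, 1987, 93--109.

\bibitem[HN]{HN} A. Higashitani and Y. Nakajima, \emph{Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 78; arXiv:1702.07058.

\bibitem[Hoc]{Hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[IW]{IW} O. Iyama and M. Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014), 521--586.

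\bibitem[Mat1]{Mat1} K. Matsushita, \emph{Conic divisorial ideals of toric rings and applications to Hibi rings and stable set rings}, arXiv:2210.02031.

\bibitem[Mat2]{Mat2} K. Matsushita, \emph{Toric rings associated with root systems and conic divisorial ideals via matroid theory}, arXiv:2605.02532.

\bibitem[Sch]{Sch} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Algorithms and Combinatorics \textbf{24}, Springer, 2003.

\bibitem[SSB]{SSB} S. Sergeev, H. Schneider and P. Butkovi\v{c}, \emph{On visualization scaling, subeigenvectors and Kleene stars in max algebra}, Linear Algebra Appl. \textbf{431} (2009), 2395--2406; arXiv:0808.1992.

\bibitem[SpVdB]{SpVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

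\end{thebibliography}

\end{document}
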